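\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\dd}{\,{\rm d}}
\newcommand\R{{\mathbb{R}}}
\renewcommand\P{{\mathbb{P}}}
\newcommand\re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Optimal Uniqueness Exponent for the Boussinesq System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandolese and He proved uniqueness for the Boussinesq system in $C([0,T],L^3(\R^3))\times C([0,T],L^1(\R^3))$ when the temperature is, in addition, locally bounded in time in $L^{q,\infty}$ for some $q>3/2$. We determine the optimal exponent. With the heat flux defined by mollification, a bound in $L^{q,s}$ gives uniqueness if and only if $q>6/5$, or $q=6/5$ and $s\le2$. In all other cases, every initial datum has infinitely many solutions. The uniqueness part extends to velocities of Leray--Hopf type, on which no scale-invariant bound is imposed.
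\end{abstract}

\maketitle

\section{Introduction}

A viscous incompressible fluid that carries heat, and is set in motion by the resulting buoyancy, is modelled by the Boussinesq system
\begin{equation}\label{B}
\left\{
\begin{aligned}
&\partial_tu+\nabla\cdot(u\otimes u)+\nabla\pi=\Delta u+\theta e_3,\qquad \nabla\cdot u=0,\\
&\partial_t\theta+\nabla\cdot(u\theta)=\Delta\theta,\\
&(u,\theta)|_{t=0}=(u_0,\theta_0),
\end{aligned}
\right.\qquad x\in\R^3 .
\end{equation}
The unknowns are the velocity $u$, the temperature $\theta$ and the pressure $\pi$, and $e_3$ points upwards. We write $\nabla\cdot(u\otimes v)=\sum_j\partial_j(u_jv)$, let $\P$ be the Leray projector, and put
\[
B(u,v)=-\int_0^te^{(t-t')\Delta}\P\nabla\cdot(u\otimes v)\dd t',\qquad
L\theta=\int_0^te^{(t-t')\Delta}\P(\theta e_3)\dd t'.
\]
In terms of the heat flux $F=u\theta$, the integral form of \eqref{B} is
\begin{subequations}\label{IE}
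\begin{align}
u&=e^{t\Delta}u_0+B(u,u)+L\theta,\label{IEu}\\
\theta&=e^{t\Delta}\theta_0-\int_0^te^{(t-t')\Delta}\nabla\cdot F\dd t'.\label{IEt}
\end{align}
\end{subequations}
Throughout, $u_0\in L^3$ is divergence-free and $\theta_0\in L^1$. These norms are preserved by the scaling of the system, so the natural class of solutions is
\begin{equation}\label{nat}
C([0,T],L^3(\R^3))\times C([0,T],L^1(\R^3)).
\end{equation}
Kato's method produces a solution in this class.

\begin{proposition}[{\cite[Proposition 1.1 and Remark 2.5]{BH}}]\label{kato}
For some $T>0$, the system \eqref{IE} has a unique solution $(u^*,\theta^*)$ in the class \eqref{nat} such that
$t^{1/2}\|u^*(t)\|_\infty+t^{3/2}\|\theta^*(t)\|_\infty$ is bounded and tends to $0$ with $t$. When the data range over a compact subset of $L^3\times L^1$, one can choose $T$, and bound $t^{3/4}\|\theta^*(t)\|_2$, uniformly.
\end{proposition}

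We call $(u^*,\theta^*)$ the \emph{Kato solution}. For the Navier--Stokes equations, $C([0,T],L^3)$ is a uniqueness class \cite{FLT}. For \eqref{B}, the main theorem of Brandolese and He \cite[Theorem 1.2]{BH} gives uniqueness in \eqref{nat} under the extra condition
\begin{equation}\label{BHcond}
\theta\in L^\infty_{\rm loc}((0,T),L^{q,\infty})\quad\text{for some }q>3/2 .
\end{equation}
They point out that without some such condition it is not even clear what $u\theta$ means. We shall find the best condition of the form \eqref{BHcond}. To do so we define the product in the usual way for distributions, by regularization (see \cite{Obe}). A \emph{mollifier} is a real Schwartz function $\varphi$ of integral one, and $\varphi_\epsilon=\epsilon^{-3}\varphi(\cdot/\epsilon)$.

\begin{definition}\label{def}
Let $u\in L^\infty(0,T;L^2+L^3)$ and $\theta\in C([0,T],L^1)$. The pair $(u,\theta)$ is a \emph{solution} with data $(u_0,\theta_0)$ if \eqref{IEu} holds, $\theta(0)=\theta_0$, and for some mollifier the limit
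\[
F=\lim_{\epsilon\to0}(\varphi_\epsilon*u)(\varphi_\epsilon*\theta)
\]
exists in $\mathcal D'((0,T)\times\R^3)$ and satisfies $\partial_t\theta-\Delta\theta+\nabla\cdot F=0$.
\end{definition}

If $u\theta$ makes sense by H\"older's inequality, then $F=u\theta$. In particular the mild solutions of \cite[Theorem 1.2]{BH} are solutions in this sense. Here is our main result.

\begin{theorem}[Optimal exponent]\label{th:main}
Consider solutions in the class \eqref{nat}.
\begin{itemize}
\item[(a)] Let $1<q<\infty$ and $1\le s\le\infty$. The condition
$\theta\in L^\infty_{\rm loc}((0,T),L^{q,s})$ implies uniqueness if and only if
\[
q>6/5,\qquad\text{or}\qquad q=6/5\ \text{ and }\ s\le2 .
\]
\item[(b)] Let $3\le p\le\infty$ and $1\le q\le\infty$. The condition
$(u,\theta)\in L^\infty_{\rm loc}((0,T),L^p\times L^q)$ implies uniqueness if and only if
\[
q\ge6/5\qquad\text{or}\qquad 1/p+1/q\le1 .
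\]
\end{itemize}
Whenever uniqueness fails, every datum has infinitely many solutions in the class considered, on the interval of Proposition~\ref{kato}.
\end{theorem}

Thus $3/2$ can be replaced by $6/5$ in \eqref{BHcond}, and the resulting strict inequality is optimal. The case $(p,q)=(3,1)$ shows that \emph{the natural class \eqref{nat} alone is not a uniqueness class}.

The exponent $6/5$ comes from the embedding $L^{6/5,2}\subset H^{-1}$. The positive half of Theorem~\ref{th:main} follows from the next statement, whose second part makes no scale-invariant assumption on the velocity.

\begin{theorem}[Uniqueness]\label{th:uni}
\mbox{}
\begin{itemize}
\item[(i)] There is at most one solution with given data in the class \eqref{nat} such that $\theta\in L^2_{\rm loc}((0,T),H^{-1})$.
\item[(ii)] Assume also that $u_0\in L^2$, and that the Kato solution exists on $[0,T]$. Let $(u,\theta)$ be a solution with the same data such that
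\[
u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\qquad \theta\in C([0,T],L^1)\cap L^2(0,T;H^{-1}),
\]
and, for $0\le t\le T$,
\begin{equation}\label{LH}
\frac12\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\le\frac12\|u_0\|_2^2+\int_0^t\langle\theta,u_3\rangle .
\end{equation}
Then $(u,\theta)=(u^*,\theta^*)$.
\end{itemize}
\end{theorem}

Definition~\ref{def} asks very little of the product, which is an advantage in Theorem~\ref{th:uni}. Our counterexamples satisfy much more: their flux is independent of the way in which the two factors are mollified. We denote by $q'$ the conjugate exponent of $q$.

\begin{theorem}[Non-uniqueness]\label{th:non}
Let $1<q\le6/5$ and $s>2$, and let $(u^*,\theta^*)$ be a Kato solution on $[0,T]$. There are infinitely many solutions with the same data such that
\[
u-u^*\in C([0,T],L^3\cap L^{q'}),\qquad \theta-\theta^*\in C([0,T],L^1\cap L^{q,s}).
\]
Each of them satisfies \eqref{IE} with a flux $F\in L^1(0,T;H^{-3})$ such that, for any two mollifiers $\varphi$ and $\tilde\varphi$,
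\begin{equation}\label{model}
(\varphi_\epsilon*u)(\tilde\varphi_{\tilde\epsilon}*\theta)\to F\quad\text{in }L^1(0,T;H^{-3})\quad\text{as }(\epsilon,\tilde\epsilon)\to(0,0).
\end{equation}
The component $F_3$ is integrable. If $u_0\in L^2$, then $u\in C([0,T],L^2)\cap L^2(0,T;H^1)$, and \eqref{LH} holds as an equality with $\int F_3\dd x$ in place of $\langle\theta,u_3\rangle$.
\end{theorem}

The full vector $F$ is not integrable in these examples, and it cannot be: see Remark~\ref{rem:int}. So a definition of the product by regularization is essential to the negative statements.

All proofs are in Section~\ref{sec:proofs}. For Theorem~\ref{th:uni} we estimate the difference of two temperatures in $H^{-2}$. The kernel of $\nabla(1-\Delta)^{-2}$ is bounded in dimension three, and this lets the $L^1$-norm of the difference absorb the cubic term. Theorem~\ref{th:non} is proved by convex integration, with one obstacle that is specific to \eqref{B}. A temperature wave with unit direction $\omega$ drives a velocity parallel to $e_3-\omega_3\omega$, so its mean flux never points downwards, and general errors cannot be cancelled. We therefore solve exactly for two components of the flux, and cancel only the remaining horizontal one. Waves with $\omega$ close to $e_3$ do this while disturbing the other two components arbitrarily little.

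After \cite{BH}, Brandolese and Monniaux \cite{BM} proved uniqueness in $C([0,T],L^3)\times L^2(0,T;L^{3/2})$. They need no $L^1$-bound, so their theorem is not contained in ours; within \eqref{nat}, however, their condition is stronger than that of Theorem~\ref{th:uni}(i). See also \cite{FJ} for Sobolev data and \cite{Gau} for rough domains. Chen and Yin \cite{CY} obtained non-uniqueness on the torus in the supercritical classes $L^r_tL^\infty_x$, $r<2$. Non-uniqueness at regularities too low for a pointwise product goes back to Christ \cite{Chr} for the Schr\"odinger equation; for the Navier--Stokes equations see \cite{CH,Fuj}.

Several of our tools are borrowed. Energy estimates in negative Sobolev spaces are a classical route to uniqueness (see \cite{AB}). The use of maximal regularity comes from \cite{Mon,BM}, and the restart from positive times is the argument of Brezis \cite{Bre}, as adapted in \cite{BH}. The iteration follows the scheme of De Lellis and Sz\'ekelyhidi \cite{DS}, with concentrated building blocks as in \cite{MS}. Sharing one interaction among many lacunary frequencies, which gives us the index $s=2$, is familiar from norm inflation \cite{BP,Yon}.

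\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Preliminary estimates}

We abbreviate $L^r(0,T;X)$ to $L^r_tX$, and define $C_tX$ similarly. We set $\|f\|_{H^\sigma}=\|(1-\Delta)^{\sigma/2}f\|_2$, and recall that $L^1\subset H^{-2}$. For $1\le a\le b\le\infty$ one has
\begin{equation}\label{heat}
\|\nabla^ke^{t\Delta}f\|_b+\|\nabla^ke^{t\Delta}\P f\|_b\le Ct^{-\frac k2-\frac32(\frac1a-\frac1b)}\|f\|_a
\end{equation}
if $k=1$, or if $k=0$ and $a<b$; see \cite{Lem}.

\begin{lemma}\label{lem:grad}
As $t\to0$, the Kato solution satisfies
\[
t^{1/2}\bigl(\|u^*\|_\infty+\|\nabla u^*\|_3+\|\theta^*\|_{3/2}\bigr)+t^{1/4}\|\theta^*\|_{6/5}\to0 .
\]
\end{lemma}

\begin{proof}
Except for the gradient, this follows from Proposition~\ref{kato} by interpolation. So does $t^{1/4}\|u^*\|_6+t^{3/4}\|\theta^*\|_2\to0$. By \eqref{heat}, the norms $\|B(u^*,v)(t)\|_6$ and $\|\nabla B(u^*,v)(t)\|_3$ are bounded by
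\[
C\int_0^t(t-t')^{-3/4}\|u^*\|_6\|v\|_6\dd t'\quad\text{and}\quad C\int_0^t(t-t')^{-3/4}\|u^*\|_6\|\nabla v\|_3\dd t'.
\]
Hence, for small $\tau$, the operator $B(u^*,\cdot)$ has norm at most $1/2$ both for $\sup_{t<\tau}t^{1/4}\|v\|_6$ and for $\sup_{t<\tau}t^{1/2}\|\nabla v\|_3$. By \eqref{heat} and density, both norms of $v_0=e^{t\Delta}u_0+L\theta^*$ tend to $0$ with $\tau$. It remains to write $u^*=\sum_{k\ge0}B(u^*,\cdot)^kv_0$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $u,\tilde u,w\in C_tL^3$ be divergence-free, with $w(0)\in L^2$, and let $f\in L^2_tH^{-1}$. If
\[
w=e^{t\Delta}w(0)+B(u,w)+B(w,\tilde u)+Lf,
\]
then $w\in C_tL^2\cap L^2_tH^1$, $\partial_tw\in L^2_tH^{-1}$, and
\[
\frac12\frac{\rm d}{{\rm d}t}\|w\|_2^2+\|\nabla w\|_2^2=\int(w\cdot\nabla w)\cdot\tilde u\dd x+\langle f,w_3\rangle .
\]
\end{lemma}

\begin{proof}
Let $p\in\{3,6\}$ and $1/p_*=1/p+1/3$. Maximal regularity for the heat equation in $L^2_tL^{p_*}$ (see \cite[Theorem 7.3]{Lem}) and Sobolev's inequality give
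\[
\|B(a,w)\|_{L^2_tL^p}+\|B(w,a)\|_{L^2_tL^p}\le C\|a\|_{L^\infty_tL^3}\|w\|_{L^2_tL^p}.
\]
By \eqref{heat}, on an interval of length $\tau$ the factor $\|a\|_{L^\infty_tL^3}$ can be replaced by $\tau^{1/2}\|a\|_{L^\infty_{t,x}}$. Every element of $C_tL^3$ is the sum of a bounded function and of an arbitrarily small element of $L^\infty_tL^3$. So $B(u,\cdot)+B(\cdot,\tilde u)$ is a contraction of $L^2_tL^3$ and of $L^2_tL^6$ on all sufficiently short intervals.

Since $e^{t\Delta}w(0)+Lf\in L^2_tH^1$, the Neumann series shows that $w\in L^2_tL^6$ on the first such interval. Then $u\otimes w$ and $w\otimes\tilde u$ lie in $L^2_tL^2$, and the assertions follow there from the $L^2$-theory of the Stokes system. Finitely many repetitions cover $[0,T]$.
\end{proof}

\begin{lemma}\label{lem:virial}
For $\phi\in L^1$ and $\epsilon>0$, let $\psi=(1-\Delta)^{-2}e^{2\epsilon\Delta}\phi$. With an absolute constant $C$,
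\begin{equation}\label{key}
\|\nabla\psi\|_\infty\le C\|\phi\|_1,\qquad \|w\cdot\nabla\psi\|_{H^1}\le C\|\phi\|_1\|w\|_{H^1}.
\end{equation}
If $\phi\in C_tL^1$ and $\partial_t\phi-\Delta\phi+\nabla\cdot G=0$ with $G\in L^1_tH^{-2}$, then
\begin{equation}\label{H-2}
\frac12\frac{\rm d}{{\rm d}t}\|e^{\epsilon\Delta}\phi\|_{H^{-2}}^2+\|e^{\epsilon\Delta}\phi\|_{H^{-1}}^2=\|e^{\epsilon\Delta}\phi\|_{H^{-2}}^2+\langle G,\nabla\psi\rangle .
\end{equation}
If moreover $G\in L^1_tL^1$, then $\phi\in L^2_tH^{-1}$.
\end{lemma}

\begin{proof}
The kernel of $(1-\Delta)^{-2}$ is $k(x)=e^{-|x|}/8\pi$. It satisfies $|\nabla k|\le C$ and $|\nabla^2k|\le C/|x|$. By Hardy's inequality, $\|w\cdot\nabla k(\cdot-y)\|_{H^1}\le C\|w\|_{H^1}$ uniformly in $y$. Integrating against $e^{2\epsilon\Delta}\phi(y)$ gives \eqref{key}.

The map $t\mapsto e^{\epsilon\Delta}\phi(t)$ is absolutely continuous with values in $H^{-2}$, and \eqref{H-2} is its energy identity. For the last assertion, integrate \eqref{H-2} in time, use the first bound in \eqref{key}, and let $\epsilon\to0$.
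\end{proof}

\subsection{The proof of Theorem~\ref{th:uni}}

Both parts are consequences of the following comparison.

\begin{proposition}\label{prop:ws}
Let $(u,\theta)$ be a solution on $[0,T]$, and suppose that the Kato solution with the same data exists on $[0,T]$. Put $w=u-u^*$ and $\phi=\theta-\theta^*$. Assume that $w\in L^\infty_tL^2\cap L^2_tH^1$, that $\phi\in L^2_tH^{-1}$, and that for all $t$
\begin{equation}\label{rel}
\frac12\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2\le\int_0^t\!\!\int(w\cdot\nabla w)\cdot u^*+\int_0^t\langle\phi,w_3\rangle .
\end{equation}
Then $w=0$ and $\phi=0$.
\end{proposition}

\begin{proof}
If $w$ and $\phi$ vanish on $[0,t_1)$, then they vanish at $t_1$ and all the assumptions hold with $t_1$ as initial time. It is thus enough to work on a short interval $[0,\tau]$, with $\tau\le1$. Set
\[
E(t)=\|\phi(t)\|_{H^{-2}}^2,\qquad D(t)=\int_0^t\|\phi\|_{H^{-1}}^2 .
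\]
Splitting $u^*$ into a small and a bounded part, we have $|\int(w\cdot\nabla w)\cdot u^*|\le\frac14\|\nabla w\|_2^2+C_*\|w\|_2^2$. If $(C_*+1)\tau\le1/4$, then \eqref{rel} yields
\begin{equation}\label{wD}
\int_0^t\|w\|_{H^1}^2\le4D(t),\qquad t\le\tau .
\end{equation}

Next we identify the flux. Since $\|w\cdot\zeta\|_{H^1}\le C\|w\|_{H^1}\|\zeta\|_{H^2}$, the formula $\langle w\theta,\zeta\rangle=\langle\theta,w\cdot\zeta\rangle$ defines a continuous product from $L^2_tH^1\times L^2_tH^{-1}$ to $L^1_tH^{-2}$. Hence $(\varphi_\epsilon*w)(\varphi_\epsilon*\theta)\to w\theta$ in the latter space. Also $(\varphi_\epsilon*u^*)(\varphi_\epsilon*\theta)\to u^*\theta$ in $L^1_tL^1$, by dominated convergence. So \eqref{H-2} applies to $\phi$, with
\[
G=w\phi+G',\qquad G'=u^*\phi+w\theta^* .
\]

Let $\delta$ be the supremum over $(0,\tau]$ of $\|\phi\|_1$ plus the quantity in Lemma~\ref{lem:grad}. Then $\delta\to0$ as $\tau\to0$, and we assume $\delta\le1$. The constants below are absolute. By \eqref{key} and \eqref{wD},
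\[
\int_0^t|\langle w\phi,\nabla\psi\rangle|\le C\delta\int_0^t\|\phi\|_{H^{-1}}\|w\|_{H^1}\le C\delta D(t).
\]
We estimate the term containing $G'$ in two ways. First,
\[
|\langle G',\nabla\psi\rangle|\le C\delta\|G'\|_1\le C\delta\bigl(t^{-1/2}+t^{-1/4}\|w\|_{H^1}\bigr).
\]
Integrate \eqref{H-2} and let $\epsilon\to0$. For small $\delta$ the multiples of $\delta D$ are absorbed, and we find
\begin{equation}\label{rate}
E(t)\le Ct^{1/2}.
\end{equation}
Secondly, since $\|\nabla\psi\|_6\le C\|\nabla\psi\|_{H^1}\le CE^{1/2}$,
\[
\begin{split}
|\langle G',\nabla\psi\rangle|
&\le\|\phi\|_{H^{-1}}\|u^*\cdot\nabla\psi\|_{H^1}+\|w\|_6\|\theta^*\|_{3/2}\|\nabla\psi\|_6\\
&\le C\delta\,t^{-1/2}\bigl(\|\phi\|_{H^{-1}}+\|w\|_{H^1}\bigr)E^{1/2}.
\end{split}
\]
Used in the same way, this bound gives
\[
E(t)\le C\int_0^t\Bigl(1+\frac{\delta}{t'}\Bigr)E(t')\dd t'.
\]
The number $K=\sup_{t\le\tau}t^{-1/2}E(t)$ is finite by \eqref{rate}, and $K\le C(\tau+2\delta)K$. Therefore $K=0$ for small $\tau$. Thus $\phi=0$, and $w=0$ by \eqref{wD}.
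\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uni}]
(i) Let $(u,\theta)$ be a solution as in the statement. Its trajectory is compact in $L^3\times L^1$. So the Kato solutions starting from $(u(t_0),\theta(t_0))$ have a common lifespan $\tau>0$.

Take $t_0>0$ as initial time, and compare $(u,\theta)$ with this Kato solution on $[t_0,t_1]$, where $t_1<\min(t_0+\tau,T)$. We have $\phi\in L^2_tH^{-1}$, because $\|\theta^*(t)\|_{6/5}\le C(t-t_0)^{-1/4}$. Moreover $w=B(u,w)+B(w,u^*)+L\phi$. Lemma~\ref{lem:energy} provides the remaining assumptions of Proposition~\ref{prop:ws}, so the two solutions agree on $[t_0,t_1]$.

In particular $\|\theta(t)\|_2\le C(t-t_0)^{-3/4}$ there, with $C$ independent of $t_0$. Letting $t_0\to0$ and interpolating with $L^1$, we obtain $\|\theta(t)\|_{6/5}\le Ct^{-1/4}$ for small $t$. Hence $\theta\in L^2_tH^{-1}$ up to $t=0$, and the comparison is valid for $t_0=0$ too. It follows that two solutions which agree at some time $t_0\in[0,T)$ agree slightly later. By continuity, two solutions with the same data agree on $[0,T]$.

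(ii) By Lemma~\ref{lem:energy}, $u^*$ belongs to $C_tL^2\cap L^2_tH^1$ and satisfies \eqref{LH} with equality. Since $u\cdot\nabla u\in L^1_tL^{3/2}$ and $u^*\in C_tL^3$, each of the two velocity equations can be tested with the other velocity, as in the classical weak--strong argument (see \cite{KS}). This gives
\[
\begin{split}
\int u(t)\cdot u^*(t)+2\int_0^t\!\!\int\nabla u:\nabla u^*
={}&\|u_0\|_2^2-\int_0^t\!\!\int(w\cdot\nabla w)\cdot u^*\\
&+\int_0^t\bigl(\langle\theta,u_3^*\rangle+\langle\theta^*,u_3\rangle\bigr).
\end{split}
\]
Subtracting this identity from the sum of the two energy relations, we get \eqref{rel}. Proposition~\ref{prop:ws} concludes the proof.
\end{proof}

\begin{remark}\label{rem:int}
If a solution in the class \eqref{nat} has flux $F\in L^1_{\rm loc}((0,T),L^1)$, then $\theta\in L^2_{\rm loc}((0,T),H^{-1})$ by Lemma~\ref{lem:virial}, and Theorem~\ref{th:uni}(i) applies. Similarly, in part (ii) the condition $\theta\in L^2_tH^{-1}$ is automatic when $F\in L^1_tL^1$.
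\end{remark}

\subsection{Existence of infinitely many solutions}

Fix $q$, $s$ and $(u^*,\theta^*)$ as in Theorem~\ref{th:non}. We may assume $s<\infty$. The Kato solution will be modified only on a short interval $I=[t_0,T]$, with $t_0\ge T/2$. In this subsection $C_tX$ means $C(I,X)$. All perturbations are extended by zero for $t<t_0$, so that their Duhamel integrals start at $t_0$.

We begin with the part of the system that is solved exactly. Choose $q_0\in(1,q)$, and then $b\in(6/5,3/2)$ with $1/b<2/3+1/q_0'$. Note that $q_0'>q'\ge6$. Let
\[
\mathcal Y=C_tL^6\times C_tL^{q_0}\times C_tL^1\times C_tL^1,\qquad
\mathcal Z=C_t(L^3\cap L^{q_0'})\times C_t(L^1\cap L^b).
\]
Given $d=(U,\Theta,\Gamma_2,\Gamma_3)\in\mathcal Y$, we look for $(z,\eta)\in\mathcal Z$ such that
\begin{equation}\label{red}
\left\{
\begin{aligned}
z&=B(u,u)-B(u^*,u^*)+L\eta,\\
\eta&=-\sum_{j=2,3}\int_{t_0}^te^{(t-t')\Delta}\partial_j(\Gamma_j+Q_j)\dd t',
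\end{aligned}
\right.
\end{equation}
where $u=u^*+U+z$ and
\begin{equation}\label{Q}
Q=(u^*+z)\Theta+u^*\eta+(U+z)(\theta^*+\eta).
\end{equation}

\begin{lemma}\label{lem:red}
If $I$ is short enough and $\|d\|_{\mathcal Y}\le1$, then \eqref{red} has a unique solution in the unit ball of $\mathcal Z$. The map $d\mapsto(z,\eta,Q)$ is Lipschitz with values in $\mathcal Z\times C_tL^1$, and it vanishes at $d=0$.
\end{lemma}

\begin{proof}
On $[T/2,T]$, $u^*$ is continuous in $L^p$ for $3\le p<\infty$, and $\theta^*$ is continuous in $L^p$ for $1\le p<\infty$. The first product in \eqref{Q} pairs $L^{q_0'}$ with $L^{q_0}$, and the other two pair $L^6$ with $L^{6/5}$. Hence $Q\in C_tL^1$ and $u\otimes u-u^*\otimes u^*\in C_tL^3$ are bounded Lipschitz functions of $(d,z,\eta)$ on the product of the unit balls, and they vanish at the origin.

By \eqref{heat} and the choice of $b$, the three operators
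\begin{gather*}
e^{t\Delta}\P\nabla\cdot{}\colon L^3\to L^3\cap L^{q_0'},\qquad
e^{t\Delta}\P\colon L^b\to L^3\cap L^{q_0'},\\
e^{t\Delta}\partial_j\colon L^1\to L^1\cap L^b
\end{gather*}
have norms that are integrable near $t=0$. The size and the Lipschitz constant of the right-hand side of \eqref{red} therefore tend to $0$ with $|I|$. The contraction principle, with parameter $d$, applies.
\end{proof}

We now fix $I$. Let $\mathcal H$ be the space of smooth maps from $I$ to the real Schwartz class that vanish near $t_0$. To $H\in\mathcal H$ we associate
\begin{equation}\label{dH}
\Theta=\partial_1H,\qquad U=L\Theta,\qquad d=(U,\Theta,U_2\Theta,U_3\Theta).
\end{equation}
If $\|d\|_{\mathcal Y}\le1$, we solve \eqref{red} and put
\begin{equation}\label{approx}
u=u^*+U+z,\qquad\theta=\theta^*+\Theta+\eta,\qquad R=(\partial_t-\Delta)H+U_1\Theta+Q_1 .
\end{equation}
Then $u\theta=u^*\theta^*+U\Theta+Q$. Equation \eqref{IEu} holds exactly, while
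\begin{equation}\label{defect}
\theta=e^{t\Delta}\theta_0-\int_0^te^{(t-t')\Delta}\bigl(\nabla\cdot(u\theta)-\partial_1R\bigr)\dd t'.
\end{equation}
The defect $R$ is a \emph{scalar} function in $C_tL^1$, with $R(t_0)=0$.

The next lemma removes such a defect. Let $\mathcal M$ be the set of convolution operators whose kernel is a real measure $\rho$ of total variation at most $1$ with $|\xi|\,|\nabla\hat\rho(\xi)|\le1$. The identity belongs to $\mathcal M$. For each mollifier, all the operators $\varphi_\epsilon*{}$ belong to a fixed multiple of $\mathcal M$.

\begin{lemma}\label{lem:step}
Let $R\in C_tL^1$ with $R(t_0)=0$, and let $\varepsilon>0$. There is $h\in\mathcal H$ such that $\vartheta=\partial_1h$ and $w=L\vartheta$ satisfy, for all $t\in I$ and all $S,\tilde S\in\mathcal M$,
\begin{subequations}\label{step}
\begin{gather}
\|w\|_{H^1\cap L^{q'}}+\|\vartheta\|_{L^1\cap L^{q,s}}+\|w_2\vartheta\|_1+\|w_3\vartheta\|_1\le\varepsilon,\label{step1}\\
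\|(\partial_t-\Delta)h\|_{H^{-3}}+\|w_1\vartheta+R\|_{H^{-3}}\le\varepsilon,\label{step2}\\
\|(Sw)(\tilde S\vartheta)\|_{H^{-3}}\le\|R\|_{H^{-3}}+\varepsilon .\label{step3}
\end{gather}
\end{subequations}
\end{lemma}

\begin{proof}
\emph{Step 1: discretization of the defect.} We can find finitely many distinct points $x_j$, signs $\sigma_j=\pm1$, and smooth functions $c_j(t)$ vanishing near $t_0$, such that
\begin{equation}\label{m}
m(t)=\sum_j\sigma_jc_j(t)^2\delta_{x_j}\quad\text{satisfies}\quad\|m+R\|_{C_tH^{-3}}\le\varepsilon/4 .
\end{equation}
Indeed, $R$ is uniformly close to $\sum_k\chi_k(t)^2R(t_k)$ when $\sum_k\chi_k^2=1$ is a fine smooth partition of unity. We arrange that only $\chi_0$ is nonzero near $t_0$, and its term is $\chi_0^2R(t_0)=0$. Each $R(t_k)$ is close in $H^{-3}$ to a finite combination of Dirac masses, and a small displacement makes all their locations distinct.

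From now on, constants $C$ may depend on $m$, $q$ and $s$. Constants $C_\kappa$ may also depend on a parameter $\kappa\in(0,1/4)$. All estimates are uniform in $t$, $S$ and $\tilde S$.

\medskip
\emph{Step 2: packets at one frequency.} Fix a real Schwartz function $g$ with $\|g\|_2=1$ and with spectrum in the unit ball. Define $\beta\in(2/3,1]$ by $1/\beta=3/q-3/2$. For $\lambda\ge1/\kappa$ let
\[
\mu=\kappa^2\lambda^\beta,\qquad\omega_j=(-\sigma_j\kappa,0,1),\qquad
P_j(x)=\mu^{3/2}g\bigl(\mu(x-x_j)\bigr)e^{i\lambda\omega_j\cdot x},
\]
and
\[
\vartheta^\lambda=\sqrt2\,\kappa^{-1/2}\lambda\sum_jc_j(t)\re P_j,\qquad w^\lambda=L\vartheta^\lambda .
\]
The spectrum of $P_j$ lies in the ball $|\xi-\lambda\omega_j|\le\mu$, and $\mu\le\kappa^2\lambda$. On this ball $|\xi_1|\ge\kappa\lambda/2$, so $\vartheta^\lambda=\partial_1h^\lambda$ for some $h^\lambda\in\mathcal H$.

The Fourier transform of $L(c_jP_j)$ is $M_j\hat P_j$, where
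\[
M_j(t,\xi)=\Bigl(e_3-\frac{\xi_3\,\xi}{|\xi|^2}\Bigr)\int_{t_0}^te^{-(t-t')|\xi|^2}c_j(t')\dd t'.
\]
Integrating by parts, we see that the integral equals $|\xi|^{-2}c_j(t)+O(|\xi|^{-4})$. On the spectrum of $P_j$ we have $\xi=\lambda(\omega_j+O(\kappa^2))$, and so
\[
M_j=\lambda^{-2}\bigl(\sigma_j\kappa\,c_j(t)\,e_1+O(\kappa^2)\bigr).
\]
Let $\alpha$ and $\tilde\alpha$ be the values at $\lambda e_3$ of the symbols of $S$ and $\tilde S$. On the spectrum of every $P_j$, these symbols equal $\alpha+O(\kappa)$ and $\tilde\alpha+O(\kappa)$. By Plancherel's theorem,
\begin{equation}\label{expand}
\begin{split}
Sw^\lambda&=\sqrt2\,\kappa^{1/2}\lambda^{-1}\Bigl(e_1\sum_j\sigma_jc_j\re(\alpha P_j)+O_{L^2}(\kappa)\Bigr),\\
\tilde S\vartheta^\lambda&=\sqrt2\,\kappa^{-1/2}\lambda\Bigl(\sum_jc_j\re(\tilde\alpha P_j)+O_{L^2}(\kappa)\Bigr).
\end{split}
\end{equation}
Taking $S=\tilde S={\rm Id}$, we obtain
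\begin{equation}\label{vert}
\|w_2^\lambda\vartheta^\lambda\|_1+\|w_3^\lambda\vartheta^\lambda\|_1+\|w^\lambda\|_{H^1}^2\le C\kappa .
\end{equation}

Now let $\lambda\to\infty$ with $\kappa$ fixed. Then $\mu\to\infty$, so $\|P_jP_k\|_1\to0$ for $j\ne k$, and $|P_j|^2\to\delta_{x_j}$ in $H^{-3}$. Also $P_j^2\to0$ in $H^{-3}$, since $P_j^2$ is bounded in $L^1$ and has spectrum in $|\xi|\ge\lambda$. We multiply the two expansions \eqref{expand} and use
\[
2\re(\alpha P_j)\re(\tilde\alpha P_j)=\re(\alpha\overline{\tilde\alpha})|P_j|^2+\re(\alpha\tilde\alpha P_j^2).
\]
For all large $\lambda$, this gives
\begin{equation}\label{flux}
\bigl\|(Sw^\lambda)(\tilde S\vartheta^\lambda)-\re(\alpha\overline{\tilde\alpha})\,m\,e_1\bigr\|_{H^{-3}}\le C\kappa .
\end{equation}

We also need pointwise bounds. On the spectrum of $P_j$ one has $|\nabla_\xi^kM_j|\le C_k\lambda^{-2-k}$. Thus $\lambda^2M_j(t,\lambda\omega_j+\mu\zeta)\hat g(\zeta)$ is bounded in every $C^k$-norm, as a function of $\zeta$ supported in the unit ball. By the choice of $\beta$, the numbers $\lambda\mu^{3/2}$ and $\lambda^{-1}\mu^{3/2}$ are multiples of $\mu^{3/q}$ and $\mu^{3/q'}$, with factors depending only on $\kappa$ and $q$. Hence
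\begin{equation}\label{point}
\mu^{-3/q}|\vartheta^\lambda(t,x)|+\mu^{-3/q'}|w^\lambda(t,x)|\le C_\kappa\sum_j(1+\mu|x-x_j|)^{-4}.
\end{equation}
Finally, as $\lambda\to\infty$,
\begin{equation}\label{tozero}
\|\vartheta^\lambda\|_1+\|w^\lambda\|_2+\|(\partial_t-\Delta)h^\lambda\|_{H^{-3}}\le C_\kappa\bigl(\mu^{3/q-3}+\lambda^{-1}\bigr)\to0 .
\end{equation}
For the last term we used $\|h^\lambda\|_2+\|\partial_th^\lambda\|_2\le C_\kappa$ and the location of the spectrum.

\medskip
\emph{Step 3: superposition.} We take
\[
h=N^{-1/2}\sum_{k=1}^Nh^{\lambda_k},\qquad\lambda_{k+1}>4\lambda_k .
\]
The corresponding numbers $\mu_k$ satisfy $\mu_{k+1}\ge2\mu_k$. For $1<r<\infty$, the function
$f(x)=\sum_k\mu_k^{3/r}(1+\mu_k|x|)^{-4}$ is bounded by $C|x|^{-3/r}$. So $\|f\|_{L^{r,\infty}}\le C$, while $\|f\|_{L^{r,1}}\le CN$ by scaling and the triangle inequality. By interpolation, $\|f\|_{L^{r,a}}\le CN^{1/a}$ for $1\le a\le\infty$. It follows from \eqref{point} that
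\begin{equation}\label{lor}
\|\vartheta\|_{L^{q,s}}\le C_\kappa N^{\frac1s-\frac12},\qquad\|w\|_{q'}\le C_\kappa N^{\frac1{q'}-\frac12},
\end{equation}
whatever the $\lambda_k$. The $w^{\lambda_k}$ have disjoint spectra, so $\|w\|_{H^1}^2\le C\kappa$ by \eqref{vert}.

The parameters are chosen in the following order. First $\kappa$ is taken so small that the bounds $C\kappa$ above, and their square roots, are less than $\varepsilon/10$. Next, since $s>2$ and $q'>2$, we can take $N$ so large that both norms in \eqref{lor} are less than $\varepsilon/10$. Then $\lambda_1,\dots,\lambda_N$ are chosen one after the other. For $k<l$,
\[
\begin{split}
\|(Sw^{\lambda_k})(\tilde S\vartheta^{\lambda_l})\|_1&\le\|w^{\lambda_k}\|_\infty\|\vartheta^{\lambda_l}\|_1,\\
\|(Sw^{\lambda_l})(\tilde S\vartheta^{\lambda_k})\|_1&\le\|w^{\lambda_l}\|_2\|\vartheta^{\lambda_k}\|_2 .
\end{split}
\]
By \eqref{tozero}, we can make all these products, as well as $\|\vartheta\|_1$ and $\|(\partial_t-\Delta)h\|_{H^{-3}}$, as small as we wish, while ensuring \eqref{flux} for each $\lambda_k$.

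Up to an arbitrarily small error in $L^1$, the product $(Sw)(\tilde S\vartheta)$ is then the average over $k$ of the $(Sw^{\lambda_k})(\tilde S\vartheta^{\lambda_k})$. So \eqref{step1} follows from \eqref{vert} and \eqref{lor}. Estimates \eqref{step2} and \eqref{step3} follow from \eqref{m} and \eqref{flux}, because $|\alpha|,|\tilde\alpha|\le1$, and $\alpha=\tilde\alpha=1$ for the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:non}]
Start from $H^0\in\mathcal H$ with $\partial_1H^0\ne0$ and $\|d^0\|_{\mathcal Y}\le1/2$, and let $0<\delta\le1/4$. A superscript $n$ marks the objects \eqref{dH}--\eqref{approx} attached to $H^n$. Given $H^n$, we apply Lemma~\ref{lem:step} to $R^n$, with some $\varepsilon_n>0$, and set $H^{n+1}=H^n+h$. For $S,\tilde S\in\mathcal M$,
\begin{equation}\label{cross}
\|(SU^n)(\tilde S\vartheta)\|_1+\|(Sw)(\tilde S\Theta^n)\|_1\le\|U^n\|_\infty\|\vartheta\|_1+\|w\|_2\|\Theta^n\|_2\le C_n\varepsilon_n,
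\end{equation}
where $C_n$ depends only on $H^n$. Together with \eqref{step1}, this gives $\|d^{n+1}-d^n\|_{\mathcal Y}\le C_n\varepsilon_n$. Moreover,
\[
R^{n+1}=(R^n+w_1\vartheta)+(\partial_t-\Delta)h+U^n_1\vartheta+w_1\Theta^n+(Q_1^{n+1}-Q_1^n).
\]
Hence $\|R^{n+1}\|_{C_tH^{-3}}\le C_n\varepsilon_n$ by \eqref{step2}, \eqref{cross} and Lemma~\ref{lem:red}. We choose $\varepsilon_n$ so that $\varepsilon_n$ and all these bounds are at most $2^{-n}\delta$. Then $d^n$ stays in the unit ball of $\mathcal Y$, and the induction continues.

By \eqref{step1} and Lemma~\ref{lem:red}, we have the limits
\[
U^n\to U\ \text{ in }C_t(H^1\cap L^{q'}),\qquad\Theta^n\to\Theta\ \text{ in }C_t(L^1\cap L^{q,s}),
\]
as well as $(z^n,\eta^n,Q^n)\to(z,\eta,Q)$ in $\mathcal Z\times C_tL^1$, with $Q$ given by \eqref{Q}. The pair $u=u^*+U+z$, $\theta=\theta^*+\Theta+\eta$ has the regularity stated in the theorem, and it satisfies \eqref{IEu}.

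We turn to the flux. By \eqref{step3} and \eqref{cross}, for $n\ge1$ and all $S,\tilde S\in\mathcal M$,
\begin{equation}\label{unif}
\|(SU^{n+1})(\tilde S\Theta^{n+1})-(SU^n)(\tilde S\Theta^n)\|_{C_tH^{-3}}\le C2^{-n}.
\end{equation}
In particular $U^n\Theta^n$ converges in $C_tH^{-3}$ to a limit $\Pi$. Put $F=u^*\theta^*+\Pi+Q$. Then $u^n\theta^n\to F$ in $L^1(0,T;H^{-3})$. Since $R^n\to0$, we can pass to the limit in \eqref{defect} and obtain \eqref{IEt}.

To prove \eqref{model}, consider $(\varphi_\epsilon*U^n)(\tilde\varphi_{\tilde\epsilon}*\Theta^n)$. As $n\to\infty$ it tends to $(\varphi_\epsilon*U)(\tilde\varphi_{\tilde\epsilon}*\Theta)$, and by \eqref{unif} the convergence in $C_tH^{-3}$ is uniform in $(\epsilon,\tilde\epsilon)$. For fixed $n$, it tends to $U^n\Theta^n$ as $(\epsilon,\tilde\epsilon)\to(0,0)$. The two limits can be exchanged, so $(\varphi_\epsilon*U)(\tilde\varphi_{\tilde\epsilon}*\Theta)\to\Pi$. All the other products in $u\theta$ pair Lebesgue spaces with finite conjugate exponents. Their regularizations therefore converge to $u^*\theta^*+Q$ in $L^1(0,T;L^1)$. This proves \eqref{model}, and shows that $(u,\theta)$ is a solution.

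The convergence of $d^n$ implies that $u_3^n\theta^n\to F_3$ in $L^1(0,T;L^1)$. Suppose that $u_0\in L^2$. Since $\theta^n\in L^2(0,T;L^{6/5})$, Lemma~\ref{lem:energy} gives the energy equality for $(u^n,\theta^n)$. The sequence $u^n\otimes u^n$ converges in $C_tL^2$, and $\eta^n$ converges in $C_tL^{6/5}$. By \eqref{red}, $z^n$ then converges in $C_tL^2\cap L^2(I,H^1)$. So does $U^n$, and the energy equality passes to the limit.

It remains to count the solutions. We claim that $\theta^0\ne\theta^*$. Otherwise $v=u^0-u^*$ would solve $v=B(u^0,v)+B(v,u^*)$ with $u^0,u^*\in C_tL^6$, and \eqref{heat} would give $v=0$. Then $U^0\Theta^0+Q^0=u^0\theta^0-u^*\theta^*=0$, so $\eta^0=0$ by \eqref{red}. Thus $\Theta^0=0$, contrary to the choice of $H^0$.

Now $\|\theta-\theta^0\|_{C_tL^1}\le C\delta$, so $\theta\ne\theta^*$ for small $\delta$. Replacing $H^0$ by a small multiple of itself makes $\theta^0$ arbitrarily close to $\theta^*$ in $C_tL^1$. There are thus solutions with $\theta\ne\theta^*$ in every neighbourhood of $\theta^*$, and hence infinitely many.
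\end{proof}

\subsection{The end of the proof of Theorem~\ref{th:main}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We start with the uniqueness assertions. The embedding $H^1\subset L^{6,2}$ \cite{Pee} gives by duality $L^{6/5,s}\subset H^{-1}$ for $s\le2$, and in particular $L^{6/5}\subset H^{-1}$. Also, $L^1\cap L^{q,\infty}\subset L^{6/5}$ for $q>6/5$. So Theorem~\ref{th:uni}(i) yields the positive part of (a), and that of (b) for $q\ge6/5$. If $1/p+1/q\le1$, then $L^1\cap L^q\subset L^{p'}$. In that case the flux is the ordinary product $u\theta\in L^\infty_{\rm loc}((0,T),L^1)$, and Remark~\ref{rem:int} applies.

For the converse, observe that the Kato solution belongs to every class considered in the theorem. In case (a), when $q=6/5$ and $s>2$, the conclusion is contained in Theorem~\ref{th:non}. The same solutions serve for $1<q<6/5$ and any $s$, since $L^1\cap L^{6/5,\infty}\subset L^{q,1}$.

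In case (b), let $q<6/5$ and $1/p+1/q>1$. Choose $\bar q$ with $q<\bar q<\min(6/5,p')$, and apply Theorem~\ref{th:non} with the exponent $\bar q$. Then $L^3\cap L^{\bar q'}\subset L^p$ and $L^1\cap L^{\bar q,\infty}\subset L^q$, so all the solutions obtained lie in the prescribed class.
\end{proof}

\end{document}
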